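\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{\textbf{Entropy in Spin Foam Models: The Factor One Quarter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The statistical calculation of the entropy of the euclidean BTZ black hole in the spin foam formalism gives the horizon length $L$ times a constant which has to be adjusted. In the Turaev--Viro model the value $1/4G$ has been reached through a formal continuation in the level, for a fixed number of edges with large spins. We prove that the horizon observable has a unique extension of least growth to complex lengths, at every level and for every triangulation. At imaginary lengths it describes a gas of edges whose weight is the Cardy density of the Virasoro algebra. Summing over the number of edges and over all their lengths, we obtain $S=L/4G-\log(\ell/2G)+O(1)$ as $G\to0$, where $\ell$ is the radius of curvature, with explicit bounds on the remainder. For Bose--Einstein statistics and large $L$ the coefficient is exactly $1/4G$ at every finite level. No parameter is adjusted.
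\end{abstract}

\section{Introduction}

Garc\'\i a-Islas has proposed to obtain the entropy of the euclidean BTZ black hole \cite{btz} from the Turaev--Viro state sum \cite{tv}, by holding fixed the spins on the horizon \cite{gi1}. In \cite{gi2} he treated the edges of the horizon as a Bose gas. After a relation between temperature and length is imposed, this gas has an entropy proportional to the length $L$, with a constant which is matched by a choice of units. The earlier calculation of \cite{skg} also has a constant to be fixed.

The closest later work is that of Geiller and Noui \cite{gn}. They reduced the horizon observable to a number of intertwiners and obtained $L/4G$ with the continuation of \cite{fgnp1}. There the level is taken large and made imaginary, and the upper limit of a sum is replaced by its modulus. The number of edges is fixed and all the spins are large. The same rotation applied to the observable of \cite{gi1} gives an entropy which is too small by a factor of the level \cite{gi3}. The idea of making the spins imaginary comes from four dimensional black holes \cite{fgnp2}, \cite{bmn}, where the continuation depends on a regulator or on a choice of contour. In another direction, the entropy is known to be the logarithm of the Cardy density \cite{mv}, \cite{msw}, \cite{bc}. This density is the edge weight of the conformal Turaev--Viro theory of \cite{h}. In those works it is supplied by Virasoro or non-compact representation theory.

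Here we carry out the statistical calculation with weights derived from the finite state sum itself. As in \cite{gn}, a Wick rotation is needed to reach a negative cosmological constant, and this is a physical assumption. We show that a condition of least growth makes the rotation unique, with no limit taken in the level or in the spins. The Cardy density and the coefficient $1/4G$ then follow. Our main results are formulae (\ref{gas}), (\ref{main}), (\ref{fixedr}) and (\ref{scaling}).

In section 2 we review the horizon observable and write it in a form valid for any triangulation and boundary condition. In section 3 we continue it to imaginary lengths. In section 4 we construct the statistical partition function and compute the entropy. Section 5 discusses what has been assumed and what remains open.

\section{The BTZ horizon and spin foams}

The euclidean BTZ black hole is a solid torus $M$ whose core is the horizon. Fix an integer $r\geq3$, which we call the level, and let $q=e^{i\pi/r}$. We label an edge of spin $j$ by the integer $m=2j+1\in\{1,\dots,r-1\}$ and write
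\begin{equation}
[m]=\frac{\sin(\pi m/r)}{\sin(\pi/r)},\qquad d_m=(-1)^{m-1}[m],\qquad
D=\sum_{m=1}^{r-1}[m]^2=\frac{r}{2\sin^2(\pi/r)} .
\end{equation}
Up to a factor which depends only on the boundary labels, the state sum of \cite{tv} is
\begin{equation}
Z(M)=\sum_{\text{states}}\ \prod_{\text{vertices}}D^{-1}\prod_{\text{edges}}d_m\prod_{\text{tetrahedra}}\{6j\},
\end{equation}
where the sum is over admissible labellings of the interior edges.

We set $\hbar=1$. The units are fixed by comparing the asymptotics of the $6j$ symbol with the Regge action on a sphere of radius $\ell$ \cite{mt}, \cite{tw}. An edge has length $8\pi G(j+\frac12)=4\pi Gm$, and $r=\ell/4G$. A horizon whose labels add up to $N$ has length $L=4\pi GN$, so that
\begin{equation}\label{units}
\frac{L}{4G}=\pi N,\qquad t:=\frac{L}{\ell}=\frac{\pi N}{r},\qquad \frac{\ell}{2G}=2r .
\end{equation}

Fix a triangulation of $\partial M$, and in it a closed edge path homotopic to the core. The parity of a boundary labelling is the product $\varepsilon$ of the signs $(-1)^{m-1}$ along this path. By a boundary condition we mean a labelling of $\partial M$, or a linear combination of labellings of equal parity, such that $Z(M)\neq0$.

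The horizon $\mathcal O$ is a cycle of $n\geq3$ edges in the interior of $M$, isotopic to the core. Let $Z(M,\mathcal O)$ be the state sum with the labels $m_1,\dots,m_n$ of these edges held fixed. The observable of \cite{gi1} is
\begin{equation}
W(m_1,\dots,m_n)=\frac{Z(M,\mathcal O)}{Z(M)} .
\end{equation}
In an admissible state the numbers $m-1$ have an even sum around every triangle, so they form a cocycle modulo 2. Therefore
\begin{equation}\label{parity}
W(m_1,\dots,m_n)=0\quad\text{unless}\quad\prod_i(-1)^{m_i-1}=\varepsilon .
\end{equation}

The function $W$ does not depend on the triangulation away from $\partial M\cup\mathcal O$. For closed manifolds this is proved in \cite{bgm}. In our case we use the relative Alexander theorem of \cite{tv}: two triangulations of a compact three-manifold which agree on a subpolyhedron are related by stellar subdivisions, and their inverses, which leave the subpolyhedron unchanged. A stellar subdivision of an interior simplex is a 1--4 move followed by 2--3 moves and, if the simplex is an edge, by a 3--2 move which removes that edge. Invariance under these moves uses only the sums over the edges created or removed, so it holds with the horizon labels fixed. The position of the $n$ vertices along the horizon is also irrelevant, since they can be moved by an isotopy.

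Now take a tetrahedron $1234$ whose edge $12$ lies on the horizon and has label $p$. Insert a vertex $0$ in its interior, and let the horizon run along $10$ and $02$, with labels $m$ and $m'$. The Biedenharn--Elliott and orthogonality identities give
\begin{align*}
\sum_{m_{04}}d_{m_{04}}\{0124\}\{0134\}\{0234\}&=\{0123\}\{1234\},\\
\sum_{m_{03}}d_{m_{03}}\{0123\}^2&=\frac{\Delta(m,m',p)}{d_p},
\end{align*}
where $\Delta$ is $1$ for an admissible triple and $0$ otherwise. The new vertex and the new horizon edges contribute $d_md_{m'}/D$. The signs cancel for an admissible triple, and so
\begin{equation}\label{merge}
W(\dots,m,m',\dots)=\sum_p\Delta(m,m',p)\,\frac{[m][m']}{D\,[p]}\;W(\dots,p,\dots).
\end{equation}
Without $D$ this is the factor found in \cite{gi1}, and a recursion of this kind is used in \cite{gn}.

To solve it we use the fusion algebra, with basis $e_m$, unit $e_1$ and product $e_me_{m'}=\sum_p\Delta(m,m',p)e_p$. Its characters are
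\[
e_m\mapsto\frac{\sin(\pi am/r)}{\sin(\pi a/r)},\qquad a=1,\dots,r-1,
\]
and they form a basis of its dual space \cite{v}. Define multilinear forms by $F_n(e_{m_1},\dots,e_{m_n})=W(m_1,\dots,m_n)\prod_i(D/[m_i])$. Formula (\ref{merge}) says that $F_{n+1}(\dots,y,z,\dots)=F_n(\dots,yz,\dots)$. In particular
\[
F_3(x,y,z)=F_4(x,y,z,e_1)=F_3(xy,z,e_1),
\]
and a second application gives $F_3(xyz,e_1,e_1)$. Hence every $F_n$ is the same linear function of the product of its arguments. Expanding this function in characters we find
\begin{equation}\label{W}
W(m_1,\dots,m_n)=\sum_{a=1}^{r-1}c_a\prod_{i=1}^nw_a(m_i),\qquad
w_a(z)=\frac{2}{r[a]}\sin\frac{\pi z}{r}\,\sin\frac{\pi az}{r},
\end{equation}
where the $c_a$ depend only on $r$ and on the boundary condition. For closed manifolds this also follows from the Fourier transform of \cite{bgm}. We use (\ref{W}) to define $W$ for $n=1,2$. Since $w_a(1)=1/D$, this amounts to adding edges of spin zero, and (\ref{parity}) and (\ref{merge}) remain true.

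We need three facts about the coefficients. The sum of $W$ over all labels is $1$, and $\sum_mw_a(m)=\delta_{a1}$, which determines $c_1$. Next, (\ref{parity}) gives $W(m)=\varepsilon(-1)^{m-1}W(m)$, while $(-1)^{m-1}w_a(m)=w_{r-a}(m)$ and the $w_a$ are linearly independent. Finally, the orthogonality of the sines gives
\[
c_a=[a]\sum_{m=1}^{r-1}W(m)\,\frac{\sin(\pi am/r)}{\sin(\pi m/r)},
\]
and the quotient has modulus at most $a$. Therefore
\begin{equation}\label{c}
c_1=1,\qquad c_{r-a}=\varepsilon c_a,\qquad |c_a|\leq a[a]B,\qquad\text{where } B=\sum_{m=1}^{r-1}|W(m)|\geq1 .
\end{equation}

We call the boundary condition positive if $W(m)\geq0$ for all $m$. Then $B=1$, and by (\ref{merge}) $W$ is a probability distribution for every $n$. An example is obtained by gluing a second solid torus to $M$ so that the horizon becomes an unknot in $S^3$. The Fourier transform of \cite{bgm} then gives $W(m)=\delta_{m1}$, so $c_a=[a]^2$. In this example (\ref{W}) is $D^{1-n}\prod_i[m_i]$ times the number of intertwiners studied in \cite{fgnp1}, \cite{gn}.

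\section{The observable at imaginary lengths}

The Turaev--Viro model has a positive cosmological constant, and by itself it gives no entropy proportional to $L$ for a Bose gas of edges. Indeed $|w_a(m)|<1$, so $W$ is bounded uniformly in $n$, and the number of partitions of $N$ into parts smaller than $r$ grows polynomially.

We pass to a negative cosmological constant by making the lengths imaginary. This turns the cosines of spherical geometry into the hyperbolic cosines of hyperbolic geometry, and it leaves $r$ an integer. We must then say what $W$ means away from its finite set of labels.

The quantum dimension vanishes at $m=0$ and $m=r$, so we put $W=0$ when a label takes one of these values. We extend $W$ to $\mathbb Z^n$ by the symmetries $m\to-m$ and $m\to m+2r$ of the Casimir $q^m+q^{-m}$. An \emph{extension of type $\sigma$} is an entire function $F$ on $\mathbb C^n$, even in each variable and equal to $W$ on $\mathbb Z^n$, such that for some constant $C$
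\begin{equation}
|F(z)|\leq C\exp\Big(\sigma\sum_i|\mathrm{Im}\,z_i|\Big).
\end{equation}
Our prescription is to take the extension of least type.

The function $w_a$ has type $\pi(a+1)/r\leq\pi$. Therefore
\[
\widehat W(z)=\sum_ac_a\prod_iw_a(z_i)
\]
is an extension of type $\pi$. That it is the only one follows from a classical argument of sampling theory. Let $f$ be an even entire function of one variable which vanishes on $\mathbb Z$, with $|f(z)|\leq Ce^{\pi|\mathrm{Im}\,z|}$. Outside the discs of radius $1/4$ around the integers, $|\sin\pi z|$ is at least a constant times $e^{\pi|\mathrm{Im}\,z|}$. The entire function $f(z)/\sin\pi z$ is thus bounded there, and also inside the discs by the maximum principle. It is constant by Liouville's theorem, and it is odd, so $f=0$. Applying this to the difference of two extensions, one variable at a time, proves uniqueness.

For $x_i>0$ we define the rotated observable, with an overall sign removed, by
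\begin{equation}
V(x_1,\dots,x_n)=\varepsilon(-1)^n\,\widehat W(ix_1,\dots,ix_n).
\end{equation}
The edges now have lengths $4\pi Gx_i$, and we use (\ref{units}) with $N=\sum_ix_i$. Putting $a=r-s$ and using $c_{r-s}=\varepsilon c_s$ we get
\begin{equation}\label{V}
V=\sum_{s=1}^{r-1}c_s\prod_{i=1}^nv_s(x_i),\qquad
v_s(x)=\frac{2}{r[s]}\sinh\frac{\pi x}{r}\,\sinh\frac{\pi(r-s)x}{r}.
\end{equation}
The term of fastest growth is $s=1$, and its coefficient is $1$ for every boundary condition. Its edge weight is
\begin{equation}\label{v}
v_1(x)=u(x)\,e^{\pi x},\qquad
u(x)=\frac1{2r}\big(1-e^{-2\pi x/r}\big)\big(1-e^{-2\pi(r-1)x/r}\big).
\end{equation}

Let us bound the other terms. For $0<\alpha\leq\alpha'$ we have $\sinh\alpha/\sinh\alpha'\leq e^{\alpha-\alpha'}$. Since $[s]\geq1$, this gives
\begin{equation}\label{ratio}
0<\prod_{i=1}^n\frac{v_s(x_i)}{v_1(x_i)}\leq\frac{e^{-(s-1)t}}{[s]} .
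\end{equation}
By (\ref{c}) the terms $s\geq2$ together have relative size at most $B\sum_{s\geq2}se^{-(s-1)t}$. We conclude that \emph{for every level, every boundary condition, every $n$ and all $x_i>0$,}
\begin{equation}\label{gas}
V=e^{L/4G}\,(1+R)\prod_{i=1}^nu(x_i),\qquad
|R|\leq\delta(t):=B\Big(\frac{1}{(1-e^{-t})^{2}}-1\Big).
\end{equation}
The bound involves the lengths only through their total $t=L/\ell$. A long horizon is therefore an ideal gas of edges up to an exponentially small error, however short the individual edges may be. This independence was an assumption in \cite{gi2}.

Formula (\ref{gas}) also settles the question of least type. An extension of type $\sigma<\pi$ would be of type $\pi$ as well, and hence equal to $\widehat W$. This is impossible, because $|\widehat W(ix,\dots,ix)|\sim(2r)^{-n}e^{\pi nx}$ as $x\to\infty$. Thus \emph{the least type is exactly $\pi$, and $\widehat W$ is the only extension which attains it.} By (\ref{units}), this number $\pi$ is the coefficient $1/4G$.

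This growth comes from the horizon being closed. If we sum (\ref{W}) over one label, so that only an open path is observed, we are left with $\prod_iw_1(m_i)$. That function has type $2\pi/r$, and after the rotation it grows only as $e^{2L/\ell}$.

For the statistical calculation it is useful to know the sign of $V$. For $1\leq m\leq r-1$ consider
\[
I_m(z)=\frac{(-1)^m\sin(\pi z)\sin(\pi z/r)}{r\big(\cos(\pi m/r)-\cos(\pi z/r)\big)} .
\]
This function is entire, even and of type $\pi$. It equals $1$ at the integers congruent to $\pm m$ modulo $2r$, and $0$ at the other integers. By uniqueness, $\widehat W(z)=\sum W(m_1,\dots,m_n)\prod_iI_{m_i}(z_i)$. The alternating signs in this sum are cancelled by (\ref{parity}), and we obtain
\begin{equation}\label{poisson}
V=\sum_{m_1,\dots,m_n=1}^{r-1}W(m_1,\dots,m_n)\prod_{i=1}^n
\frac{\sinh(\pi x_i)\,\sinh(\pi x_i/r)}{r\big(\cosh(\pi x_i/r)-\cos(\pi m_i/r)\big)} .
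\end{equation}
So $V$ is the expectation value, in the original finite state sum, of a positive function of the horizon spins. In particular \emph{$V>0$ for every positive boundary condition.}

Let us compare the weight $v_1$ with earlier results. Its first hyperbolic sine is the rotated quantum dimension of \cite{gi3}. For large $r$ the second is the factor $\sinh\pi x$ of \cite{fgnp1}, \cite{gn}. The full observable contains both, and their exponents $\pi x/r$ and $\pi(r-1)x/r$ add up to $\pi x$. This accounts for the factor which was missing in \cite{gi3}.

Moreover, put $b^2=1/(r-1)$, $Q=b+b^{-1}$ and $P=x/2Q$. Then $b/Q=1/r$ and $1/(bQ)=(r-1)/r$, so
\begin{equation}\label{cardy}
v_1(x)=\frac{\rho_0(P)}{2\sqrt2\,r},\qquad \rho_0(P)=4\sqrt2\,\sinh(2\pi bP)\sinh(2\pi P/b).
\end{equation}
The function $\rho_0$ is the Cardy density of \cite{mv}, \cite{h}. Its central charge is
\begin{equation}
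1+6Q^2=6r+7+\frac{6}{r-1}=\frac{3\ell}{2G}+O(1),
\end{equation}
which is the value of Brown and Henneaux \cite{bh} at leading order.

\section{Entropy in terms of the rotated partition function}

We take the microstates of \cite{gi2}. A microstate is a list of occupation numbers $n_m$, where $n_m$ counts the horizon edges of length $4\pi Gm$ and $\sum_m mn_m=N$. It is thus a partition of $N$, and the number of edges is arbitrary. As in \cite{fgnp1}, \cite{gi3}, the lengths stay discrete after the rotation. We allow all $m\geq1$, since hyperbolic space has no largest distance.

Each microstate is given the weight $V$, which is symmetric in the lengths by (\ref{V}). The entropy is defined by
\begin{equation}
S=\log|\Omega(N)|,\qquad
\Omega(N)=\sum_{n\geq1}\ \sum_{\substack{m_1\geq\dots\geq m_n\geq1\\ m_1+\dots+m_n=N}}V(m_1,\dots,m_n).
\end{equation}
The modulus is unnecessary for a positive boundary condition. We will also consider distinguishable edges, for which the ordering condition on the $m_i$ is dropped.

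For Bose--Einstein statistics we can sum the geometric series in each occupation number. For $\beta>\pi$ the statistical partition function is then
\begin{equation}\label{Zbeta}
\mathcal Z(\beta)=\sum_{N\geq1}\Omega(N)e^{-\beta N}
=\sum_{s=1}^{r-1}c_s\bigg(\prod_{m=1}^\infty\frac{1}{1-v_s(m)e^{-\beta m}}-1\bigg).
\end{equation}
It replaces the product $\prod_m(1-e^{-\beta m})^{-1}$ of \cite{gi2}.

We first estimate the entropy without taking any limit. The argument applies to both statistics. Let $\omega(N)$ be the sum of $\prod_iu(m_i)$ over the microstates. These terms are positive and the bound in (\ref{gas}) is the same for all of them, so
\begin{equation}\label{Om}
\big|e^{-\pi N}\Omega(N)-\omega(N)\big|\leq\delta(t)\,\omega(N).
\end{equation}
We bound $\omega$ from below by the microstate with one edge. For an upper bound we use $u<1/2r$, and the fact that there are $\binom{N-1}{n-1}$ ordered sequences of $n$ positive integers with sum $N$. This gives
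\begin{equation}\label{om}
(1-e^{-2t})^2\leq2r\,\omega(N)\leq\Big(1+\frac1{2r}\Big)^{N-1}\leq e^{t/2\pi}.
\end{equation}
If $t\geq\log6B$, then $\delta(t)\leq2Be^{-t}/(1-e^{-t})^2<1/2$, and the left side of (\ref{om}) is at least $(35/36)^2$.

For a positive boundary condition no restriction on $t$ is needed. In that case $1+\delta(t)=(1-e^{-t})^{-2}$, while (\ref{poisson}) gives
\[
\Omega(N)\geq V(N)\geq\frac1r\sinh(\pi N)\tanh(t/2).
\]
Taking logarithms, we have shown that \emph{for every $r\geq3$ and for either statistics,}
\begin{equation}\label{main}
\boxed{\,S=\frac{L}{4G}-\log\frac{\ell}{2G}+E\,}
\end{equation}
\emph{where, for any boundary condition and $L\geq\ell\log6B$,}
\begin{equation}
-1\leq E\leq\frac{L}{2\pi\ell}+\frac12,
\end{equation}
\emph{and, for a positive boundary condition and any $L$,}
\begin{equation}
\log\tanh\frac{L}{2\ell}-1\leq E\leq\frac{L}{2\pi\ell}-2\log\big(1-e^{-L/\ell}\big).
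\end{equation}
The bounds on $E$ do not contain $G$. Wherever they apply, the choice of statistics affects neither the leading term nor the logarithm as $G\to0$.

We now keep $r$ and the boundary condition fixed and let $N\to\infty$, with Bose--Einstein statistics. By (\ref{Om}) it is enough to find the asymptotics of $\omega(N)$. We use the saddle point method familiar from the theory of partitions. Put
\[
\gamma=\frac1{2r},\qquad A=\mathrm{Li}_2(\gamma)=\sum_{k\geq1}\frac{\gamma^k}{k^2}.
\]
For $\mathrm{Re}\,y>0$ we have $1+\sum_N\omega(N)e^{-Ny}=\prod_m(1-u(m)e^{-my})^{-1}=e^{\Phi(y)}$, where
\begin{equation}\label{Phi}
\Phi(y)=\sum_{k\geq1}\frac{\gamma^k}{k(e^{ky}-1)}+h(y),\qquad
h(y)=\sum_{m\geq1}\log\frac{1-\gamma e^{-my}}{1-u(m)e^{-my}} .
\end{equation}
The terms of $h$ are bounded by $(\gamma-u(m))/(1-\gamma)$, which decreases exponentially in $m$. So $h$ is bounded and continuous on $\mathrm{Re}\,y\geq0$. With $\tau=\sqrt{A/N}$ and $y=\tau+i\theta$, Cauchy's formula reads
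\begin{equation}\label{cauchy}
\omega(N)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\Phi(y)+Ny}\,d\theta .
\end{equation}

Consider first $\tau\leq|\theta|\leq\pi$. There
\[
|e^y-1|^2=(e^\tau-1)^2+4e^\tau\sin^2(\theta/2)\geq(1+4/\pi^2)\,\tau^2,
\]
and $|e^{ky}-1|\geq k\tau$ for every $k$. Hence $\mathrm{Re}\,\Phi\leq(A-\eta)/\tau+O(1)$, with $\eta=\gamma\big(1-(1+4/\pi^2)^{-1/2}\big)>0$. This range contributes $O(e^{2\sqrt{AN}-\eta/\tau})$, which will be negligible.

Consider next $|\theta|\leq\tau$. In the whole sector $|\arg z|\leq\pi/4$ we have $(e^z-1)^{-1}=z^{-1}-\frac12+O(|z|)$. Using this in each term of (\ref{Phi}), and $A=N\tau^2$, we find uniformly in $\theta$
\[
\Phi(y)+Ny=2\sqrt{AN}-\frac{N\theta^2}{y}+\frac12\log(1-\gamma)+h(0)+o(1).
\]
Substitute $\theta=\xi\sqrt{\tau/N}$, so that $|\xi|\leq\sqrt{N\tau}\to\infty$. Then $N\theta^2/y$ tends to $\xi^2$ for each $\xi$, and its real part is at least $\xi^2/2$. By dominated convergence (\ref{cauchy}) becomes a Gaussian integral, and
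\[
\omega(N)\sim K\,N^{-3/4}e^{2\sqrt{AN}},\qquad
K=\frac{A^{1/4}\sqrt{1-\gamma}}{2\sqrt\pi}\prod_{m=1}^\infty\frac{1-\gamma}{1-u(m)} .
\]
Therefore, \emph{for Bose--Einstein statistics, at every fixed level and for every boundary condition, as $N=L/4\pi G\to\infty$,}
\begin{equation}\label{fixedr}
\boxed{\,S=\frac{L}{4G}+2\sqrt{\mathrm{Li}_2(1/2r)\,N}-\frac34\log N+\log K+o(1)\,}
\end{equation}
None of the displayed terms depends on the boundary condition, and the coefficient of $L$ has no correction in $1/r$. A square root correction of this kind was found in \cite{gnp} for a gas of punctures with a postulated exponential degeneracy.

It follows that (\ref{Zbeta}) converges exactly for $\beta>\pi$. In the convention $\beta=1/2kT$ of \cite{gi2}, long horizons appear as $kT\to1/2\pi$. This is the Unruh temperature for the energy $L/8\pi G$, as in \cite{gnp}. No relation between temperature and length has to be imposed.

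Finally we compute the remainder $E$ in the semiclassical limit. Let $r,N\to\infty$ with $\pi N/r\to t\in(0,\infty)$. Take boundary conditions for which $B$ stays bounded and each $c_s$ has a limit $\bar c_s$. The example of section 2 has $B=1$ and $\bar c_s=s^2$. With $g(t)=1-e^{-2t}$, formula (\ref{V}) can be written as
\[
2r\,e^{-\pi m}v_s(m)=\frac{e^{-(s-1)\pi m/r}}{[s]}\;g(\pi m/r)\,\big(1-e^{-2\pi(r-s)m/r}\big).
\]
Fix $s$ and $n$. Then $[s]\to s$, and the last factor is bounded and tends to $1$ as $m\to\infty$. The sum over ordered sequences is a Riemann sum of mesh $\pi/r$ for the $n$-fold convolution $g^{*n}(t)$ on the positive half line. Its contribution to $2re^{-\pi N}\Omega$ therefore tends to
\[
\bar c_s\,e^{-(s-1)t}\,s^{-n}(2\pi)^{1-n}g^{*n}(t).
\]
Only $O(N^{n-2})$ sequences have a repeated entry, so for Bose--Einstein statistics this limit is divided by $n!$. By (\ref{c}) and (\ref{ratio}), in either case the contribution is bounded by
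\[
B\,s\,e^{-(s-1)\pi N/r}\,\frac{(N/2r)^{n-1}}{(n-1)!}.
\]
Since $\pi N/r\to t>0$, these bounds are dominated by a series summable in $s$ and $n$, and we may add the limits. Thus \emph{for Bose--Einstein statistics}
\begin{equation}\label{scaling}
e^{E}\longrightarrow\bigg|\sum_{s\geq1}\bar c_s\,e^{-(s-1)t}\sum_{n\geq1}\frac{g^{*n}(t)}{n!\,s^n(2\pi)^{n-1}}\bigg|,
\end{equation}
\emph{and for distinguishable edges the same holds without $n!$.} As a check, for $\bar c_s=s^2$ the terms with $n=1$ add up to $\coth(t/2)$. This is also what (\ref{poisson}) gives for $W(m)=\delta_{m1}$.

\section{Discussion}

In \cite{gi2} the entropy of a single labelled horizon and the statistical entropy agreed up to a constant. We can now compare them exactly. For $n$ long edges, (\ref{gas}) gives $\log|V|=L/4G-n\log(\ell/2G)+o(1)$. The sum over all microstates gives (\ref{main}) and (\ref{fixedr}). The leading terms coincide, and both are the Bekenstein--Hawking entropy.

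The reason for the coefficient is the parity rule (\ref{parity}). It forces the observable of a closed curve to contain the oscillation $(-1)^N=e^{iL/4G}$, with a coefficient fixed by normalisation. This is the highest frequency that the length spectrum can carry, and the rotation turns it into $e^{L/4G}$. It can be read as a discrete form of the conjugacy between horizon length and opening angle found by Carlip and Teitelboim \cite{ct}.

Our formulae are proved for the prescription of section 3 and the microstates of section 4. We have rotated only the horizon lengths, and we have not constructed a state sum with negative cosmological constant for the whole space-time. Also, $\Omega$ is a sum of weights, and we have not shown it to be the dimension of a Hilbert space. The calculation of \cite{gn} has the same limitations.

The corrections we found belong to this model. The logarithm in (\ref{main}) has the same dependence on $G$ as the one obtained from the Cardy formula in \cite{c}, but the dependence on $L/\ell$ is different. Formula (\ref{cardy}) shows that the dominant rotated edge weight is, up to normalisation, that of the conformal Turaev--Viro theory \cite{h}. It would be interesting to know whether a rotation of all the edges also produces its $6j$ symbols.

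\end{document}
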